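\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\Hive}{\operatorname{Hive}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Approximating Littlewood--Richardson coefficients]{Hives, flows and the approximation of Littlewood--Richardson coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

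\begin{abstract}
We give a randomized polynomial time algorithm which approximates the Littlewood--Richardson coefficient $c_{\lambda\mu}^\nu$ of $GL_n$ within a factor $1\pm\epsilon$, whenever consecutive parts of each of the three partitions differ by at least a fixed power of $n/\epsilon$. The input is in binary, and the triple may lie arbitrarily close to any number of Horn facets. The proof compares the coefficient with a sum, over integer flows, of products of volumes of hive polytopes. After smoothing, these volumes become coefficients of Lorentzian polynomials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Littlewood--Richardson coefficients}
Let $c_{\lambda\mu}^\nu$ be the multiplicity of $V_\nu$ in the $GL_n$-module $V_\lambda\otimes V_\mu$. Computing it is $\#P$-complete \cite{N1}. Deciding whether it vanishes takes polynomial time \cite{DM,MNS,BI}, as a consequence of the saturation theorem \cite{KT}. It is an open problem whether it admits a fully polynomial randomized approximation scheme (FPRAS).

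The closest earlier result is due to Narayanan \cite{N2}. He gave an approximation scheme for the triples in a translate of the Littlewood--Richardson cone. These triples satisfy two conditions: consecutive parts are polynomially far apart, and every Horn inequality holds with polynomial slack. In another direction, Leake and Zhang \cite{LZ} approximate Kostka numbers within a simply exponential factor.

We remove the condition on the Horn inequalities.

\begin{Theorem}\label{main}
There are an absolute constant $C$ and a randomized algorithm with the following property. Let $n\ge2$ and $0<\epsilon<1$. Let $\lambda,\mu,\nu\in\Z^n$ be decreasing sequences, written in binary, in each of which consecutive entries differ by at least $(n/\epsilon)^C$. With probability at least $3/4$, the algorithm returns a number between $(1-\epsilon)c_{\lambda\mu}^\nu$ and $(1+\epsilon)c_{\lambda\mu}^\nu$. Its running time is polynomial in $1/\epsilon$ and the length of the input.
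\end{Theorem}

\begin{Corollary}\label{fpras}
There is an FPRAS for $c_{\lambda\mu}^\nu$ on the set of all triples in which consecutive entries differ by at least $n^{2Cn}$.
\end{Corollary}

This does not settle the general problem. Partitions with equal or nearby parts are not covered, and the spacing required in Theorem \ref{main} depends on $\epsilon$. Our exponent $C$ is much larger than the one in \cite{N2}, and we have not tried to reduce it.

\subsection{Hives}
The coefficient $c_{\lambda\mu}^\nu$ counts the lattice points of a hive polytope \cite{KT}. In the range treated in \cite{N2} this polytope contains a large ball, so its volume is a good estimate. Near a Horn facet the polytope is thin, and the estimate fails. This thin range contains every value of Kostant's partition function.

\subsection{Flows}
On a Horn facet the coefficient is a product of two smaller ones \cite{KTT,DW}. We cut a triple into blocks along Horn inequalities with small slack. We then bound the coefficient above and below by sums, over integer flows between the blocks, of products of smaller coefficients (Proposition \ref{sandwich}). The geometry used here is that of Belkale--Kumar \cite{BK} and Ressayre \cite{R}, and upper bounds of this kind go back to Brion \cite{Br}.

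The two bounds differ by a shift of the weights, and this shift can be much larger than the slack left inside a block. What makes the bounds agree is that the shift is parallel to every nearby Horn facet (Proposition \ref{cutting}).

\subsection{Lorentzian polynomials}
To evaluate the sum over flows, we replace the smaller coefficients by volumes and smooth them. For slowly varying functions, log-concavity is nearly the same as the Lorentzian property of Br\"and\'en and Huh \cite{BH} (Lemma \ref{smooth}). We use this in one direction to compare the two bounds, and in the other to compute them. Lorentzian polynomials were applied to contingency tables in \cite{BLP}.

The last step, Theorem \ref{count}, is a weighted variant of the recent approximation schemes for common bases of two matroids \cite{O,CL}. Its strategy comes from that line of work and from \cite{JSV}, and we do not claim it as new. We include a proof of the form that we need.

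\section{Hives}

A \textbf{triple} of size $n$ consists of three sequences $\xi^1,\xi^2,\xi^3\in\R^n$. We write $|\xi|$ for the sum of its $3n$ entries, $\|\xi\|$ for their largest absolute value, and $\gap(\xi)$ for $\min(\xi^i_a-\xi^i_{a+1})$. The triple is \textbf{balanced} if $|\xi|=0$. For an integer triple with $\gap(\xi)\ge0$, put
\[
c(\xi)=\dim(V_{\xi^1}\otimes V_{\xi^2}\otimes V_{\xi^3})^{GL_n}.
\]
Thus $c_{\lambda\mu}^\nu=c(\lambda,\mu,\nu^*)$, where $\nu^*=(-\nu_n,\dots,-\nu_1)$.

Consider real labellings of the triangle $\{(x,y,z)\in\Z_{\ge0}^3:x+y+z=n\}$. A balanced triple $\xi$ determines the boundary labels: start with $0$ at a corner, and use the entries of $\xi^1,\xi^2,\xi^3$ as successive differences around the boundary. The \textbf{excess} of a unit rhombus is the sum of its obtuse labels minus the sum of its acute labels.

Let $\Hive(\xi,s)$ be the polytope of interior labellings for which every excess is at least $s$, and let $v(\xi,s)$ be its volume. When there are no interior points, $v$ is $1$ or $0$ according as the inequalities hold or not. By \cite{KT}, $c(\xi)$ is the number of integer points of $\Hive(\xi,0)$.

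The \textbf{depth} of $\xi$ is the largest $s$ for which $\Hive(\xi,s)$ is nonempty. It is $+\infty$ when $n=1$.

\begin{Lemma}\label{volume}
Let $\xi,\xi'$ be balanced triples of size $n$.
\begin{enumerate}
\item[(a)] The function $v(\xi,s)$ is log-concave in $(\xi,s)$ and weakly decreasing in $s$.
\item[(b)] $\Hive(\xi,s+12n\|\xi-\xi'\|)\subset\Hive(\xi',s)$.
\item[(c)] If $\dep(\xi)\ge s+1$ and $r\ge0$, then $v(\xi,s-r)\le(1+r)^{n^2}v(\xi,s)$.
\item[(d)] If $\xi$ is integral and $\gap(\xi)\ge0$, then $v(\xi,2)\le c(\xi)\le v(\xi,-2)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) follows from the Brunn--Minkowski inequality. For (b), each boundary label changes by at most $3n\|\xi-\xi'\|$. For (c), shrink $\Hive(\xi,s-r)$ by the factor $1+r$ towards a point of $\Hive(\xi,s+1)$; the image lies in $\Hive(\xi,s)$. For (d), moving each label by at most $1/2$ changes each excess by at most $2$.
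\end{proof}

The \textbf{position} of a subspace $W\subset\C^n$ with respect to a complete flag $F$ is the set of $a$ such that $W\cap F_a\ne W\cap F_{a-1}$. Let $J=(J^1,J^2,J^3)$ consist of $r$-element subsets of $[n]$, with $0<r<n$, and let $\xi_J$ be the corresponding triple of subsequences. We call $J$ a \textbf{Horn triple} if, for three general flags, exactly one subspace has positions $J$.

By \cite{Kl,KT,Be}, a balanced triple has $\Hive(\xi,0)\neq\emptyset$ if and only if $\gap(\xi)\ge0$ and $|\xi_J|\le0$ for all Horn triples $J$.

\begin{Lemma}\label{depth}
For a balanced triple of size $n\ge2$,
\[
\dep(\xi)=\min\Big(\frac{\gap(\xi)}2,\ \min_J\frac{-|\xi_J|}{r(n-r)}\Big),
\]
where $J$ runs over the Horn triples. If $\xi$ is rational and $\dep(\xi)<\gap(\xi)/2$, a minimizing $J$ can be found in polynomial time.
\end{Lemma}

\begin{proof}
The labelling $xy+yz+zx$ has every excess equal to $1$. Its boundary is the triple $\omega$ with $\omega^i_a=n+1-2a$. So $\Hive(\xi,s)$ is a translate of $\Hive(\xi-s\omega,0)$.

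The Schubert cell with position $J^i$ has codimension
\[
d_i=\#\{a<b:a\in J^i,\ b\notin J^i\},
\]
and $d_1+d_2+d_3=r(n-r)$. Hence $|\omega_J|=\sum_i(2d_i-r(n-r))=-r(n-r)$, which gives the formula.

The depth is the value of a linear program of polynomial size. By the formula, it is also a minimum of linear forms with denominators at most $n^2$. After a lexicographic perturbation of $\xi$ a single form is minimal, and difference quotients recover it. This form determines $J$.
\end{proof}

\begin{Example}\label{path}
Let $\lambda,\mu$ have distinct parts and let $\nu=\lambda+\mu-e_1+e_n$. Then $c_{\lambda\mu}^\nu=2^{n-2}$. The depth is at most $1/\lfloor n^2/4\rfloor$, however far apart the parts are.
\end{Example}

\section{Cutting a triple into blocks}

\subsection{Cuts}
A \textbf{cut} consists of three ordered set partitions $[n]=I^i_1\sqcup\dots\sqcup I^i_m$, for $i=1,2,3$, such that $|I^i_p|=n_p>0$ does not depend on $i$. It divides a balanced triple $\xi$ into \textbf{blocks} $\xi_1,\dots,\xi_m$. Put
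\[
\sigma_k=-|\xi_1|-\dots-|\xi_k|,\qquad D=\sigma_1+\dots+\sigma_{m-1},
\]
so that $\sigma_0=\sigma_m=0$. Let $\bar\xi_p$ be the balanced triple obtained from $\xi_p$ by subtracting $|\xi_p|/n_p$ from each entry of its third sequence.

Write $\C^n=E_1\oplus\dots\oplus E_m$ with $\dim E_p=n_p$. Let $P=LU\subset G=GL_n$ be the stabilizer of the subspaces $E_1\oplus\dots\oplus E_k$, where $L=\prod GL(E_p)$. The Lie algebra of $U$ is $\fu=\bigoplus_{p<q}\Hom(E_q,E_p)$. We give $\Hom(E_q,E_p)$ the \textbf{weight} $q-p$.

Let $X$ be the variety of triples of complete flags. Let $C_i$ be the $P$-orbit of flags for which $E_1\oplus\dots\oplus E_k$ has position $I^i_1\cup\dots\cup I^i_k$ for every $k$, and put $\mathcal C=C_1\times C_2\times C_3$. Let $Y\subset\mathcal C$ consist of the triples of flags whose members are direct sums of subspaces of the $E_p$. It is a product of three flag varieties of $L$. Passing to associated graded flags gives a map $\pi:\mathcal C\to Y$, whose fibres are $U^3$-orbits.

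For an integer triple $\xi$, put $\cL_\xi=\bigotimes_{i,a}(F^i_a/F^i_{a-1})^{-\xi^i_a}$. By the Borel--Weil theorem, $c(\xi)=\dim H^0(X,\cL_\xi)^G$. The restriction of $\cL_\xi$ to $\mathcal C$ is pulled back from $Y$.

Let $z\in\C^*$ act on $E_p$ by $z^{-p}$. It fixes $Y$, acts on $\fu$ according to the weights, and acts on $\cL_\xi|_Y$ by $z^D$. So:
\begin{equation}\label{homog}
\parbox{0.83\textwidth}{a $P$-invariant section of $\cL_\xi$ over $\mathcal C$ is a homogeneous polynomial of weight $D$ on each fibre of $\pi$.}
\end{equation}
In particular it vanishes if $D<0$. Taking $m=2$, we get the usual semistability condition:
\begin{equation}\label{semistable}
\parbox{0.83\textwidth}{if $c(\xi)>0$, then for general flags the positions $J$ of every subspace satisfy $|\xi_J|\le0$.}
\end{equation}

A cut is \textbf{rigid} if the map $G\times^P\mathcal C\to X$ is birational. Given a Horn triple $J$ of size $n_p$, we can \textbf{refine} a cut by replacing its $p$th block by the part selected by $J$, followed by the rest.

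A refinement of a rigid cut is rigid. Indeed, three general flags in $E_p$ admit exactly one subspace with positions $J$, so the map $P\times^{P'}\mathcal C'\to\mathcal C$ is birational. The refinement has one new value of $\sigma$, namely
\begin{equation}\label{newsigma}
\sigma'=\Big(1-\frac r{n_p}\Big)\sigma_{p-1}+\frac r{n_p}\,\sigma_p-|(\bar\xi_p)_J|.
\end{equation}

\subsection{The determinant of a cut}
For $y\in Y$, let $\fu_i\subset\fu$ be the subalgebra preserving the $i$th flag. The $\fu_i$ are vector bundles on $Y$, and the rank of $\fu_i$ is the codimension of $C_i$. For a rigid cut the ranks add up to $\dim\fu$, and we put
\[
\Theta=\det(\fu_1\oplus\fu_2\oplus\fu_3\to\fu).
\]
This is an $L$-invariant section of $\cL_\gamma|_Y$, for the following triple $\gamma$. Let $A^i$ be the set of pairs $(a,b)\in I^i_p\times I^i_q$ with $p<q$. Then
\[
\gamma^i=\sum_{(a,b)\in A^i,\ a<b}(e_a-e_b)\ -\ \delta_{i3}\sum_{(a,b)\in A^3}(e_a-e_b).
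\]
Note that $\|\gamma\|\le n$. The condition $\Theta\ne0$ is the Levi-movability of \cite{BK}.

\begin{Lemma}\label{theta}
Suppose that $c(\xi)>0$, that the cut is rigid, and that $\sigma_k<\gap(\xi)$ for all $k$. Then every block of $\gamma$ is balanced, and $\Theta\ne0$.
\end{Lemma}

\begin{proof}
Fix $k$, let $J^i=I^i_1\cup\dots\cup I^i_k$, and take three general flags. By rigidity, some subspace has positions $J$. Suppose that there are infinitely many. They lie in a Schubert cell, which is affine, so they have a limit with more special positions $J'\ne J$. Then $|\xi_{J'}|\ge-\sigma_k+\gap(\xi)>0$, contrary to (\ref{semistable}).

So there are finitely many, and the codimensions of the three cells add up to the dimension of the Grassmannian. This says exactly that $|\gamma_1|+\dots+|\gamma_k|=0$.

Now define the subalgebras $\fu_i$ in the same way at every $x\in\mathcal C$. They are the conormal spaces of the $C_i$. So $G\times^P\mathcal C\to X$ is \'etale at $[1,x]$ if and only if $\bigoplus\fu_i\to\fu$ is an isomorphism. By rigidity, the determinant of this map is a nonzero $P$-invariant section of $\cL_\gamma$ over $\mathcal C$. By (\ref{homog}), applied to $\gamma$, it is constant on the fibres of $\pi$. Hence its restriction $\Theta$ to $Y$ is nonzero.
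\end{proof}

\begin{Proposition}\label{cutting}
Let $t\ge1$ and $T\ge nt$ be integers. Suppose that $c(\xi)>0$ and $\gap(\xi)\ge5n^2T$. In polynomial time we can find a rigid cut such that $0\le\sigma_k\le n^3t$ for all $k$, $\Theta\ne0$, the blocks of $\gamma$ are balanced, and
\[
\dep(\bar\xi_p+u\gamma_p)\ge t\qquad\text{for all $p$ and all real $u$ with }|u|\le T.
\]
\end{Proposition}

\begin{proof}
Start with a single block. While some $\bar\xi_p$ has depth less than $t$, refine it by the Horn triple given by Lemma \ref{depth}. By (\ref{newsigma}), each step increases $\max\sigma_k$ by at most $n^2t$, and there are fewer than $n$ steps. The $\sigma_k$ are nonnegative by (\ref{semistable}). Since $n^3t\le n^2T$, Lemma \ref{theta} applies.

It remains to check each term of Lemma \ref{depth} for $\bar\xi_p+u\gamma_p$. The gap of this triple is at least $5n^2T-2nT\ge2t$. Let $J$ be a Horn triple of size $n_p$, and let $\sigma'$ be as in (\ref{newsigma}). There are two cases.

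If $\sigma'\ge\gap(\xi)$, then $-|(\bar\xi_p)_J|\ge4n^2T$. Adding $u\gamma_p$ changes this by at most $3n^2T$, which leaves at least $n^2t$.

If $\sigma'<\gap(\xi)$, then Lemma \ref{theta} applies to the refined cut. So $\bigoplus\fu'_i\to\fu'$ is an isomorphism at some point $y\in Y'\subset Y$. This map is a direct sum over pairs of refined blocks. Omitting the new pair, we see that $\Theta(y)\ne0$. The centre of $L'$ fixes $y$ and $\Theta$, so it acts trivially on the fibre of $\cL_\gamma$ at $y$. Thus $|(\gamma_p)_J|=0$. The term of $J$ is therefore independent of $u$, and it is at least $t$ for $u=0$.
\end{proof}

\section{Flows}

Fix a cut. We regard $A^3$ as the set of arcs of a directed graph on $[n]$. For $f:A^3\to\Z_{\ge0}$, put $\partial f=\sum f(a,b)(e_a-e_b)$. We write $\xi+\partial f$ for the result of adding $\partial f$ to the third sequence.

We call $f$ a \textbf{flow} if every block of $\xi+\partial f$ is balanced, and we write $\cF$ for the set of flows. A flow carries $\sigma_k$ units out of the first $k$ blocks. So the sum of its values is at most $D$.

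\begin{Proposition}\label{sandwich}
Suppose that the cut is rigid, that $\Theta\ne0$, that all $\sigma_k\ge0$, and that $\gap(\xi)\ge6nD$. Then
\[
\sum_{f\in\cF}\prod_pc\big((\xi+\partial f-2D\gamma)_p\big)\ \le\ c(\xi)\ \le\ \sum_{f\in\cF}\prod_pc\big((\xi+\partial f+2D\gamma)_p\big).
\]
\end{Proposition}

\begin{Example}
In Example \ref{path}, take $I^1_p=I^2_p=\{n+1-p\}$ and $I^3_p=\{p\}$. Then $\sigma_k=1$ for $0<k<n$, and the flows are the increasing paths from $1$ to $n$. Both bounds equal $2^{n-2}$.
\end{Example}

We first show that $c(\xi)$ can be computed on $\mathcal C$.

\begin{Lemma}\label{extend}
If the cut is rigid and $\gap(\xi)\ge D\ge0$, then restriction gives an isomorphism $H^0(X,\cL_\xi)^G\to H^0(\mathcal C,\cL_\xi)^P$.
\end{Lemma}

\begin{proof}
The map $G\times^P\overline{\mathcal C}\to X$ is proper and birational, and $X$ is smooth. So $H^0(X,\cL_\xi)^G=H^0(\overline{\mathcal C},\cL_\xi)^P$. Schubert varieties are normal. It therefore suffices to show that a $P$-invariant section $s$ over $\mathcal C$ has no pole along a boundary divisor, say one coming from $\overline{C_1}$.

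Write $\overline{C_1}=\overline{Bw}$, where $B\subset P$ is the standard Borel subgroup and $w$ is a coordinate flag. The divisor is $\overline{Bs_\alpha w}$ for a positive root $\alpha$. This is a root of $\fu$, since otherwise $s_\alpha w$ would lie in $C_1$. A general point of the divisor is the limit, as $z\to\infty$, of a curve $b\exp(ze_\alpha)w$ with $b\in B$.

Fix general points of $C_2$ and $C_3$. The curve lies in a fibre of $\pi$. By (\ref{homog}), $s$ restricts to a polynomial in $z$ of degree at most $D$. The degree of $\cL_\xi$ on the closure of the curve is $|\xi^1_a-\xi^1_{a'}|$ for some $a\ne a'$, which is at least $D$. So $s$ is regular at $z=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sandwich}]
Since $\Theta\neq0$ is $L$-invariant, the blocks of $\gamma$ are balanced. Put
\[
H_\pm=H^0\big(Y,\cL_{\xi\pm2D\gamma}\otimes\C[\fu]\big)^L.
\]
The third flag filters $\C[\fu]$ by the line bundles $\cL_{\partial f}$. Invariance under the centre of $L$ selects the terms with $f\in\cF$, all of which have weight $D$. The triples $\xi+\partial f\pm2D\gamma$ are weakly decreasing, so their line bundles have no higher cohomology on $Y$. Hence the two sums in the statement are $\dim H_-$ and $\dim H_+$.

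Let $\mathcal N$ be the total space of $\fu_1\oplus\fu_2\oplus\fu_3$. Consider the $P$-equivariant map
\[
\phi:U\times\mathcal N\to\mathcal C,\qquad
(u;y,X_1,X_2,X_3)\mapsto\big(ue^{X_2}y_1,\ ue^{X_3}y_2,\ ue^{X_1}y_3\big).
\]
Locally over $Y$, this is a weight-preserving polynomial map between affine spaces with positive weights. Its linear part sends $(X_0,X_1,X_2,X_3)$ to the three classes $X_0+X_{i+1}\in\fu/\fu_i$, where the indices $1,2,3$ are read cyclically.

Where $\Theta\ne0$, let $\mathrm{pr}_i$ be the projections given by $\fu=\bigoplus\fu_i$. The maps $\Theta\,\mathrm{pr}_i$ are regular on $Y$. The inverse of the linear part sends $(W_1,W_2,W_3)$ to
\[
X_0=\sum_i\mathrm{pr}_{i+2}W_i,\qquad X_{i+1}=\mathrm{pr}_{i+1}(W_i-W_{i-1}).
\]

We can now invert $\phi$ by induction on the weight. A coordinate of weight $k$ on the source becomes regular on $\mathcal C$ after multiplication by $\Theta^{2k-1}$. Indeed, each nonlinear term is a product of at least two source coordinates of total weight $k$, so it needs at most $\Theta^{2k-2}$. Inverting the linear part needs one more factor.

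Thus $\phi$ is an isomorphism where $\Theta\ne0$, and $\psi=X_1+X_2+X_3$ is a $U$-invariant rational map from $\mathcal C$ to $\fu$. The assignment $s\mapsto\Theta^{2D}\,s\circ\psi$ injects $H_-$ into $H^0(\mathcal C,\cL_\xi)^P$.

In the other direction, a $P$-invariant section over $\mathcal C$ pulls back to a polynomial of degree at most $D$ in $X_1,X_2,X_3$. Substitute $X_i=\mathrm{pr}_iW$, with $W\in\fu$, and multiply by $\Theta^{2D}$. This injects $H^0(\mathcal C,\cL_\xi)^P$ into $H_+$. Now apply Lemma \ref{extend}.
\end{proof}

\section{Lorentzian weights}

\subsection{Lorentzian polynomials}
We use the following facts from \cite[Sections 2 and 3]{BH}. All polynomials are homogeneous with nonnegative coefficients.
\begin{enumerate}
\item[(L1)] A quadratic form is Lorentzian if and only if it has at most one positive eigenvalue. A multi-affine polynomial in which all squarefree monomials of its degree occur is Lorentzian if and only if all its partial derivatives of degree two are.
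\item[(L2)] The Lorentzian property is preserved by products, by derivatives in nonnegative directions, and by setting variables equal to zero or to each other.
\item[(L3)] If a multi-affine polynomial is Lorentzian, it remains so when its nonzero coefficients are raised to a power $\beta\in[0,1]$.
\item[(L4)] A multi-affine Lorentzian polynomial is a limit of multi-affine Lorentzian polynomials in which all squarefree monomials of its degree occur.
\end{enumerate}

Let $e_1,\dots,e_k$ be the standard basis of $\Z^k$ and put $e_0=0$. We call $w:\Z^k\to\R_{>0}$ a \textbf{Lorentzian weight} if, for every $y$, the matrix $(w(y+e_i+e_j))_{0\le i,j\le k}$ has only one positive eigenvalue. By taking a Schur complement, this is equivalent to
\begin{equation}\label{schur}
\big(\exp(\Delta_i\Delta_j\log w(y))-1\big)_{1\le i,j\le k}\preceq0,
\end{equation}
where $\Delta_i$ is the forward difference.

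\begin{Lemma}\label{packets}
Let $w$ be a Lorentzian weight. Divide a finite set into \textbf{packets}, each labelled by one of $0,\dots,k$. For a subset $S$, let $\alpha(S)\in\Z^k$ count its elements with labels $1,\dots,k$. For any $d$ and any $\alpha^0\in\Z^k$, the polynomial
\[
\sum_{|S|=d}w(\alpha(S)-\alpha^0)\prod_{\text{packets }\Pi}|\Pi\setminus S|!\ \prod_{i\in S}z_i
\]
is Lorentzian.
\end{Lemma}

\begin{proof}
Fix $S$ of size $d-2$ and put $W_{ab}=w(\alpha(S)-\alpha^0+e_a+e_b)$. For $i\notin S$, let $a(i)$ be its label and let $m_i$ be the number of elements of its packet outside $S$.

Up to a positive factor, the Hessian of the derivative with respect to $S$ is obtained from the matrix $W_{a(i)a(j)}/(m_im_j)$ by subtracting one diagonal block for each packet. For a packet with label $a$ and $m$ remaining elements, this block is
\[
W_{aa}\,\frac{mI-\mathbf 1\mathbf 1^T}{m^2(m-1)}\quad\text{if }m\ge2,\qquad W_{aa}\quad\text{if }m=1.
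\]
These blocks are positive semidefinite. So the Hessian has at most one positive eigenvalue, and (L1) applies.
\end{proof}

\subsection{Smoothing}
From now on $R\ge n$ is an integer larger than a suitable absolute constant, and all implied constants are absolute. Put
\begin{equation}\label{param}
h=R^{71},\quad t=R^9h,\quad\Lambda=R^{13}h,\quad T=R^{18}h,\quad\kappa=R^{42}h^{-3}.
\end{equation}
Note that $\kappa\Lambda^2=R^{-3}$. For $k\le n$, let $\varphi$ be the Gaussian probability density on $\R^k$ with covariance $h^2I$, and let $Q=[-3\Lambda,3\Lambda]^k$. On $\R^k$ we write $|x|$ for the Euclidean norm and $\|x\|$ for the maximum norm. By (\ref{schur}), every translate of $\varphi$ is a Lorentzian weight.

\begin{Lemma}\label{smooth}
Let $a$ be the convolution of $\varphi$ with a nonzero finite positive measure on $Q$.
\begin{enumerate}
\item[(a)] If the restriction of $a$ to $\Z^k$ is a Lorentzian weight, then $a(x)e^{-\kappa|x|^2}$ is log-concave on $\R^k$.
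\item[(b)] If $a$ is log-concave, then $a(y)e^{-\kappa|y|^2}$ is a Lorentzian weight. So is any function on $\Z^k$ that agrees with it up to relative error $\kappa/R^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The function $\log a(x)+|x|^2/2h^2$ is the logarithmic Laplace transform of a measure on $Q$, evaluated at $x/h^2$. Its derivatives are therefore rescaled cumulants of a random vector in $Q$. So the second partial derivatives of $\log a$ are $O(\Lambda^2/h^4)$ and the third are $O(\Lambda^3/h^6)$, uniformly on $\R^k$.

For $\|x-y\|\le1$, it follows that
\[
\exp(\Delta_i\Delta_j\log a(y))-1=\partial_i\partial_j\log a(x)+O\big(n\Lambda^3/h^6+\Lambda^4/h^8\big).
\]
The error is $O(\kappa/R^2)$ in each entry, hence $O(\kappa/R)$ in operator norm.

In case (a), the Hessian of $\log a$ is thus at most $\kappa I$ everywhere, which suffices. In case (b), the factor $e^{-\kappa|y|^2}$ adds $-2\kappa I$ to the second differences, and the perturbation adds $O(\kappa/R^2)$ to each of them. So the matrix in (\ref{schur}) is at most $(-2\kappa+O(\kappa/R))I$.
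\end{proof}

\subsection{Weighted flows}\label{wflows}
Consider a cut with $D\le\Lambda$, and fix a flow $f^0$. Number the vertices in $I^3_p$ by $0,\dots,n_p-1$. For a flow $f$, the vector $\partial f-\partial f^0$ has sum zero on $I^3_p$. Let $y_p(f)\in\Z^{n_p-1}$ list its entries at the vertices $1,\dots,n_p-1$. Then $\|y_p(f)\|\le2\Lambda$. Given Lorentzian weights $w_p$ on $\Z^{n_p-1}$, put
\[
\Sigma(w)=\sum_{f\in\cF}\prod_pw_p(y_p(f)).
\]

We rewrite this sum. Replace each arc by $\Lambda$ \textbf{pairs} of elements. The first elements of these pairs form a packet at the tail of the arc, and the second elements form a packet at its head. A \textbf{transversal} is a set containing exactly one element of each pair. It determines a function $f$ on the arcs, by counting its first elements. The number of its elements at a vertex $a$ is $(\partial f)_a+\Lambda\operatorname{indeg}(a)$.

Apply Lemma \ref{packets} to the packets at the vertices of the $p$th block, with $d$ and $\alpha^0$ taken from a transversal representing $f^0$. Let $\sum_Sg(S)z^S$ be the product of the resulting polynomials over all $p$. It is Lorentzian. A transversal has $g(S)>0$ exactly when it represents a flow. Since $\binom\Lambda j\,j!\,(\Lambda-j)!=\Lambda!$, we have
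\begin{equation}\label{transv}
\sum_{S\text{ transversal}}g(S)=(\Lambda!)^{|A^3|}\,\Sigma(w).
\end{equation}

To \textbf{contract} a pair $\{x,x'\}$ is to apply $\partial_x+\partial_{x'}$ and then set both variables to zero. This sums over the two ways of choosing one element of the pair. By (L2) it preserves the Lorentzian property.

\begin{Lemma}\label{marginal}
Fix $p$, and let $w_q$ be Lorentzian weights for $q\ne p$. Put
\[
N(x)=\sum_{f\in\cF}\varphi(y_p(f)-x)\prod_{q\ne p}w_q(y_q(f)).
\]
Then $N(x)e^{-\kappa|x|^2}$ is log-concave.
\end{Lemma}

\begin{proof}
Let $x$ be integral, and repeat the construction of $g$ with $w_p=\varphi(\,\cdot-x)$. This time add an unpaired packet of size two at each vertex of the $p$th block, and raise the degree $d$ of that block by two.

Contract all pairs, and set the two variables in each new packet equal. We obtain a Lorentzian quadratic form whose Hessian is proportional to $(N(x-e_i-e_j))_{0\le i,j<n_p}$. So $N(-x)$ is a Lorentzian weight, and Lemma \ref{smooth}(a) applies.
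\end{proof}

\section{Counting transversals}

In this section the ground set is a union of $K$ pairs. It is also divided into parts, and the two elements of each pair lie in different parts. We assume that $g(S)>0$ exactly when $S$ has a prescribed number of elements in each part, and that this holds for some transversal.

\begin{Theorem}\label{count}
Suppose that $\sum g(S)z^S$ is Lorentzian, that $g$ is given by an oracle, and that $|\log g|\le\ell$ on the support of $g$. Then the sum of $g$ over the transversals can be approximated within a factor $1\pm\epsilon$, with probability $9/10$, in time polynomial in $K$, $\ell$, $1/\epsilon$ and the length of the oracle's answers.
\end{Theorem}

\subsection{Defects}
Transversals have \textbf{type} $0$. A set has type $kl$ if it misses the pair $k$, contains the pair $l$, and meets every other pair once. Let $Z_\tau$ be the sum of $g$ over the sets of type $\tau$. We claim that, for distinct $k,l,m$,
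\begin{equation}\label{triangle}
4Z_{km}Z_{mk}\le Z_0^2,\qquad Z_{km}Z_{ml}\le Z_0Z_{kl}.
\end{equation}

To see this, contract the pairs that are not named, and identify the two variables in each named pair. The first inequality is then (L1). For the second, differentiate with respect to the variable $l$. The Hessian $B$ of the result has
\[
B_{mm}=2Z_{km},\quad B_{kl}=2Z_{ml},\quad B_{km}=Z_0,\quad B_{lm}=2Z_{kl}.
\]
We may assume that $B_{mm}>0$. Then $(B_{im}B_{jm}-B_{ij}B_{mm})_{ij}$ is positive semidefinite, with diagonal entries at most $B_{im}^2$. Hence $B_{kl}B_{mm}\le2B_{km}B_{lm}$, as claimed.

Let $\Omega$ be the collection of sets of all these types with $g(S)>0$. Two sets are \textbf{adjacent} if they differ by exchanging one element. Put $\varpi(S)=g(S)/Z_{\operatorname{type}(S)}$. For $F:\Omega\to\R$, put
\[
\cE(F)=\sum_{\{S,S'\}\text{ adjacent}}\min(\varpi(S),\varpi(S'))\,(F(S)-F(S'))^2.
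\]
We write $\E_\tau$ and $\Var_\tau$ for the mean and variance over the sets of type $\tau$, weighted by $g$.

\begin{Proposition}\label{poincare}
If $0\le F\le1$, then $\Var_0F\le\cE(F)+2K\sqrt{\cE(F)}$. If also $Z_{kl}>0$, then
\[
|\E_{kl}F-\E_0F|\le\sqrt{(4K+3)\cE(F)}+\sqrt{2\Var_0F}.
\]
\end{Proposition}

Both inequalities come from the following lemma. Fix a pair $k$, and a set $A$ consisting of one element from each of some other pairs. The pairs other than $k$ that do not meet $A$ are \textbf{open}. A \textbf{slot} is an element lying neither in $A$ nor in an open pair. For a slot $i$, let $\Omega(A,i)$ consist of the sets obtained from $A\cup\{i\}$ by adding one element of each open pair.

Let $H_1,H_2$ be disjoint sets of slots, each contained in one pair. The sets in $\bigcup_{i\in H_j}\Omega(A,i)$ have a common type $\tau_j$. Let $a_j$ be their total weight, which we assume positive, and let $F_j$ be the weighted mean of $F$ over them.

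For an open pair $m$, let $b_m$ be the total weight of the sets obtained from $A$ by adding one element of $H_1$, one of $H_2$, and one of each open pair other than $m$. Finally, let $\cE_{k,A}$ be the part of $\cE$ in which $S\cap S'$ contains $A$ and is a transversal of the pairs other than $k$.

\begin{Lemma}\label{transport}
We have
\[
(F_1-F_2)^2\le\Big(\frac{Z_{\tau_1}}{a_1}+\frac{Z_{\tau_2}}{a_2}+\frac2{a_1a_2}\sum_{m\text{ open}}Z_{km}b_m\Big)\,\cE_{k,A}(F).
\]
\end{Lemma}

\begin{proof}
We prove this with arbitrary positive numbers in place of the $Z_\tau$, both in the statement and in $\varpi$. By (L4) and continuity, we may then assume that $g$ is positive on all $K$-element sets. Having returned to the original $g$, we let these numbers tend to the true $Z_\tau$.

Extend $A$ by choosing from the open pairs in a fixed order. This gives a binary tree of sets $A'$. To each node we assign a vector $v$, indexed by its slots, with
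\begin{equation}\label{balance}
\sum_iv_i\,g(\Omega(A',i))=0.
\end{equation}
At the root, $v$ is $1/a_1$ on $H_1$, $-1/a_2$ on $H_2$, and zero elsewhere.

Suppose that the next pair at $A'$ is $\{x,x'\}$. Both children inherit $v$. The child $A'\cup x$ has the new slot $x'$, which receives a value $\theta$. The child $A'\cup x'$ has the new slot $x$, which receives $-\theta$. These two slots describe the same collection of sets; call its weight $z$. Choose $\theta$ so that (\ref{balance}) holds for the first child. It then holds for the second. The signed measure $\sum_{A',i}v_i\,g|_{\Omega(A',i)}$ is the same on every level of the tree.

We now bound the numbers $\theta$. Let $m$ be open at $A'$. For distinct $i,j$, each a slot or an element of $m$, let $B(i,j)$ be the total weight of the extensions of $A'\cup\{i,j\}$ by one element of each open pair other than $m$. Put $B(i,i)=0$. By (L2), $B$ has at most one positive eigenvalue.

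When a pair other than $m$ is decided, $B(v,v)$ equals the sum of its values at the two children, because the terms linear in $\theta$ cancel. At the root, $B(v,v)\ge-2b_m/(a_1a_2)$.

When $m=\{x,x'\}$ is the next pair, (\ref{balance}) gives $B(v,x)=-\theta z$ and $B(v,x')=\theta z$. So $v-\theta x+\theta x'$ is $B$-orthogonal to $x$ and $x'$. Since $B(x+x',x+x')=2z>0$, its square $B(v,v)+2\theta^2z$ is at most zero. Summing over this level, we get
\begin{equation}\label{energy}
\sum\theta^2z\le\frac{b_m}{a_1a_2}.
\end{equation}

At a leaf $A'$, the sets $A'\cup i$ are mutually adjacent. Let $S_{A'}$ be one with the largest value of $\varpi$. By (\ref{balance}),
\[
F_1-F_2=\sum_{\text{leaves }A'}\sum_iv_i\,g(A'\cup i)\,\big(F(A'\cup i)-F(S_{A'})\big).
\]
By Cauchy--Schwarz, the square of this is at most
\[
\cE_{k,A}(F)\sum_{A',i}v_i^2\,g(A'\cup i)\,Z_{\operatorname{type}(A'\cup i)}.
\]
The slots in $H_j$ contribute $Z_{\tau_j}/a_j$ to the last sum. The slots in the pair $m$ contribute $2Z_{km}\sum\theta^2z$. Now use (\ref{energy}).
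\end{proof}

\begin{proof}[Proof of Proposition \ref{poincare}]
Reveal a random transversal one pair at a time. Let $A$ be its intersection with the first $k-1$ pairs, and let $H_1,H_2$ be the two singletons in the pair $k$. Then
\[
\Var_0F=\sum_{k,A}\frac{a_1a_2}{(a_1+a_2)Z_0}(F_1-F_2)^2,
\]
where terms with $a_1a_2=0$ are omitted. By Lemma \ref{transport}, each term is at most $(1+\rho_A)\cE_{k,A}(F)$, where
\[
\rho_A=\frac{2\sum_mZ_{km}b_m}{(a_1+a_2)Z_0}.
\]
Each term is also at most the probability $(a_1+a_2)/Z_0$ of $A$.

For fixed $k$ we have $\sum_Ab_m\le Z_{mk}$, so (\ref{triangle}) shows that the mean of $\rho_A$ is at most $K$. Use the first bound when $\rho_A\le M$ and the second otherwise. The sums $\cE_{k,A}$ have no terms in common, so
\[
\Var_0F\le(1+M)\cE(F)+K^2/M.
\]
Optimizing $M$ gives the first inequality.

For the second, write the pair $l$ as $\{x,x'\}$, where the transversals containing $x$ have weight at least $Z_0/2$. Take $A=\{x\}$, let $H_1$ be the pair $k$, and let $H_2=\{x'\}$. Then $a_1\ge Z_0/2$, $a_2=Z_{kl}$ and $b_m=Z_{ml}$. By (\ref{triangle}), the constant in Lemma \ref{transport} is at most $4K+3$. Finally, $F_2=\E_{kl}F$ and $(F_1-\E_0F)^2\le2\Var_0F$.
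\end{proof}

\subsection{The random walk}
\begin{proof}[Proof of Theorem \ref{count}]
Suppose first that we have numbers $\widehat Z_\tau$ which are proportional to the nonzero $Z_\tau$ up to bounded factors. Let $\Pi$ be the distribution on $\Omega$ proportional to $g(S)/\widehat Z_{\operatorname{type}(S)}$. Each nonempty type has probability at least a constant times $K^{-2}$.

Let $\mathsf M$ be the lazy Metropolis chain for $\Pi$ that proposes a uniformly random exchange. Its eigenvalues lie in $[0,1]$, and $\cE(F)\le O(K^4)\langle F,(1-\mathsf M)F\rangle_\Pi$.

Let $\chi:\Omega\to[0,1]$ be constant on each type other than $0$, and put $F=\mathsf M^{2j}\chi$. By the spectral theorem, $\cE(F)=O(K^4/j)$. So Proposition \ref{poincare} gives
\begin{equation}\label{mix}
\begin{split}
\Var_\Pi(\mathsf M^j\chi)&=\E_\Pi\big[(\chi-\E_\Pi\chi)(F-\E_0F)\big]\\
&\le\sqrt{\Var_0F}+\max_\tau|\E_\tau F-\E_0F|=O(K^{3}j^{-1/4}).
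\end{split}
\end{equation}

Now put $g_i=g^{i/N}$ on the support of $g$, for $0\le i\le N=\lceil\ell\rceil+1$. By (L3), all of the above applies to each $g_i$. Consecutive $g_i$ differ by factors between $1/e$ and $e$. Let $\mu_i$ be the distribution on transversals proportional to $g_i$.

For $g_0$, each $Z_\tau$ counts the subgraphs with prescribed degrees of a bipartite graph, whose vertices are the pairs and the parts. By \cite{JSV} we can approximate these numbers and sample approximately from $\mu_0$. The empty types are the same for every $i$, and bipartite matching detects them.

Suppose that we can sample from $\mu_i$, and that we know the ratios of the $Z_\tau$ for $g_i$ within a factor $2$. Use these estimates to define $\Pi$ and $\mathsf M$ for $g_{i+1}$. The density of $\mu_i$ with respect to $\Pi$ is $O(K^2)$. So by (\ref{mix}), polynomially many steps bring $\mathsf M^j\chi$ within any prescribed inverse polynomial distance of $\E_\Pi\chi$ in $L^2(\mu_i)$. This has two consequences.

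First, independent runs of length $j$, started from $\mu_i$, estimate the probability of every type. This gives the ratios of the $Z_\tau$ for $g_{i+1}$ within a factor $2$.

Second, we can sample from $\mu_{i+1}$. Draw $S$ from $\mu_i$, and repeat runs of length $j$ from $S$ until one ends at a transversal. The result lies in a given set $H$ of transversals with probability $\mathsf M^j1_H(S)/\mathsf M^j1_0(S)$, where $1_0$ indicates type $0$. The numerator and denominator are close to $\Pi(H)$ and $\Pi(\text{type }0)$ in $L^2(\mu_i)$, uniformly in $H$. So the law of the result is within any prescribed inverse polynomial of $\mu_{i+1}$ in total variation. This remains true if we give up after polynomially many runs.

Sampling errors add from one stage to the next. Hence, using the stored estimates, we can produce a fresh approximate sample from any $\mu_i$ in polynomial time. The ratio of the values of $Z_0$ for $g_{i+1}$ and $g_i$ is the mean under $\mu_i$ of the bounded function $g^{1/N}$. We estimate these $N$ means within factors $1\pm\epsilon/10N$, and multiply their product by the estimate for $g_0$.
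\end{proof}

\section{Proof of the main theorem}

Put $\xi=(\lambda,\mu,\nu^*)$. We first decide whether $c(\xi)=0$, and from now on we assume that $c(\xi)>0$. Let $R=\lceil C_0n/\epsilon\rceil$ for a large absolute constant $C_0$, and use the parameters (\ref{param}). We choose $C$ so that the hypothesis of Theorem \ref{main} implies $\gap(\xi)\ge R^{100}$.

Take the cut given by Proposition \ref{cutting}. It has $D\le n^4t\le\Lambda$, and Proposition \ref{sandwich} applies to it.

Define $f^0$ by spreading $\sigma_p$ units as evenly as possible over the arcs from the $p$th block to the next one. Put $\xi^0=\xi+\partial f^0$. An exactly even spread would give the blocks $\bar\xi_p$, so $\|\xi^0_p-\bar\xi_p\|\le n$.

For $x\in\R^{n_p-1}$, let $\hat x=(-\sum x_i,x_1,\dots,x_{n_p-1})$, which we add to the third sequence of the $p$th block. Define
\begin{align*}
v_p(x;u,s)&=v(\xi^0_p+\hat x+u\gamma_p,\ s),\\
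w_p(y;u,s)&=e^{-\kappa|y|^2}\int_Q\varphi(y-x)\,v_p(x;u,s)\,dx.
\end{align*}
Both are $1$ when $n_p=1$. The parameters $(u,s)$ will lie in the rectangle
\[
\mathcal R=[-T,T]\times[-t/4,t/4].
\]
The function $v_p$ is log-concave in all its variables, and we check in (\ref{crude}) below that it is positive near $x=0$. By Pr\'ekopa's theorem and Lemma \ref{smooth}(b), each $w_p(\,\cdot\,;u,s)$ is a Lorentzian weight. Let $\Sigma(u,s)$ be the sum of Section \ref{wflows} for these weights.

\begin{Proposition}\label{approx}
We have $c(\xi)=(1+O(1/R))\,\Sigma(0,0)$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Up to an explicit factor, $w_p(y;0,0)$ is the integral of a Gaussian function of $x$ over a rational polytope, whose coordinates are $x$ and the interior labels. Such an integral of a log-concave function has an FPRAS \cite{DFK,AK,LV}.

When a value of $w_p$ is first needed, we compute it with relative error $\kappa/R^2$ and store it. There are only $R^{O(n)}$ possible arguments. So we can make the failure probability small enough that, with probability $9/10$, all the values that could ever be returned are this accurate. By Lemma \ref{smooth}(b), they are then the exact values of Lorentzian weights.

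If there is only one block, then $\Sigma(0,0)=w_1(0;0,0)$. Otherwise, apply Theorem \ref{count} to (\ref{transv}), with the blocks as parts. There are at most $n^2\Lambda$ pairs. By (\ref{crude}), $|\log g|$ is bounded by a polynomial in $R$ and the length of the input. So in polynomial time we obtain $\Sigma(0,0)$ within a factor $1\pm\epsilon/2$. Proposition \ref{approx} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
We begin with crude bounds. Put $r=R^2h$ and $m_p=v_p(0;0,0)$, and let $(u,s)\in\mathcal R$. If $\|x\|\le r$, Proposition \ref{cutting} and Lemma \ref{volume}(b) give
\[
\dep(\xi^0_p+\hat x+u\gamma_p)\ge t-12n^2(1+r)\ge t/4+1.
\]
In particular $m_p\ge1$. For $x\in Q$, the triple $\hat x+u\gamma_p$ has entries of size $R^{O(1)}$. So Lemma \ref{volume}(b) and (c) give
\begin{equation}\label{crude}
\begin{aligned}
v_p(x;u,s)&\le R^{O(n_p^2)}m_p&&\text{for }x\in Q,\\
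v_p(x;u,s)&\ge R^{-O(n_p^2)}m_p&&\text{for }\|x\|\le r.
\end{aligned}
\end{equation}

Also $|\cF|\le(\Lambda+1)^{n^2}$. Put $m_*=\prod m_p$. Using the term $f^0$ for the lower bound, we find a number $M=R^{O(n^2)}$ such that
\begin{equation}\label{osc}
m_*/M\le\Sigma\le Mm_*.
\end{equation}
This holds even if each block has its own parameters $(u_p,s_p)\in\mathcal R$. We take $M$ large enough that $|\cF|\prod_p\max_Qv_p\le Mm_*$ as well.

Next we compare $c(\xi)$ with two values of $\Sigma$. Put
\[
\Sigma_0(u,s)=\sum_{f\in\cF}\prod_pv_p(y_p(f);u,s).
\]
Proposition \ref{sandwich} and Lemma \ref{volume}(d) give
\[
\Sigma_0(-2D,2)\le c(\xi)\le\Sigma_0(2D,-2).
\]

The sum $\Sigma$ differs from $\Sigma_0$ in two ways. First, it contains the factors $e^{-\kappa|y_p|^2}$, whose product is $1-O(nR^{-3})$. Second, each $y_p(f)$ is displaced by a Gaussian vector.

Except with probability $2ne^{-R^4/2}$, all displacements have maximum norm at most $r$. In that case the displaced points remain in $Q$, and by Lemma \ref{volume}(b) the effect is bounded by changing $s$ by $12n^2r$. The exceptional displacements contribute at most $2ne^{-R^4/2}Mm_*$, which is $O(\Sigma/R)$ by (\ref{osc}). With $s_0=12n^2r+2$, we conclude that
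\begin{equation}\label{twoends}
(1-O(1/R))\,\Sigma(-2D,s_0)\le c(\xi)\le(1+O(1/R))\,\Sigma(2D,-s_0).
\end{equation}

The points $\pm(2D,-s_0)$ lie in $\eta\mathcal R$, where $\eta=O(R^{-5})$. We move the parameters from either of them to $(0,0)$, one block at a time. Fix the parameters of all blocks except the $p$th, and let $N$ be as in Lemma \ref{marginal}. Up to a factor $1+O(nR^{-3})$, the sum $\Sigma$ equals
\[
\int_QN(x)\,e^{-\kappa|x|^2}\,v_p(x;u_p,s_p)\,dx.
\]
By Lemma \ref{marginal} and Pr\'ekopa's theorem, the logarithm $\Phi(u_p,s_p)$ of this integral is concave. By (\ref{osc}), its oscillation on $\mathcal R$ is $O(\log M)$. So for $z\in\mathcal R$,
\[
\Phi(0)-O(\eta\log M)\le\Phi(\eta z)\le2\Phi(0)-\Phi(-\eta z)\le\Phi(0)+O(\eta\log M).
\]

Each block therefore changes $\log\Sigma$ by $O(n^2R^{-5}\log R+nR^{-3})$. There are at most $n\le R$ blocks, so both ends of (\ref{twoends}) equal $(1+O(1/R))\Sigma(0,0)$.
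\end{proof}

\begin{proof}[Proof of Corollary \ref{fpras}]
If $\epsilon\ge n^{-n}$, then Theorem \ref{main} applies. Otherwise it suffices to compute $c_{\lambda\mu}^\nu$ exactly, in time $n^{O(n)}$ times a polynomial in the length of the input.

Steinberg's formula expresses it as a signed sum of $(n!)^2$ values of Kostant's partition function. Each value counts the integer flows with a given divergence on the complete acyclic graph on $n$ vertices. Number the arcs $1,2,\dots$, and relax the lower bound on the $j$th arc from $0$ to $-2^{-j}$. This does not change the integer points.

The relaxed polytope is simple, its vertices correspond to distinct spanning trees, and its tangent cones are unimodular. So Brion's formula has at most $n^{n-2}$ terms, and each can be evaluated in polynomial time \cite{BP}.
\end{proof}

\end{document}
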